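\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{Cutoff and sharp rates for ball walks on the Rado graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee, Diaconis and Miclo showed that the ball walk with geometric weights on the Rado graph mixes from vertex $i$ in $O(\log_2^*i)$ steps. We show that its distance to stationarity after $\ell$ steps, maximized over $i\le n$, is within constant factors of $\min(1,\rho^{\ell-\log_2^*n})$, where $\rho$ is the second largest absolute eigenvalue. There is a cutoff at $\log_2^*n$ with bounded window. For arbitrary nonincreasing weights we prove a spectral gap and find the order of the mixing time. The best constant in front of $\log_2^*n$ that is valid for all such weights is $1$ in the Erd\H{o}s--R\'enyi model of the graph and $5/3$ in the binary model.
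\end{abstract}

\maketitle

\section{Introduction}
The Rado graph has two standard constructions on $\N=\{0,1,2,\ldots\}$; see \cite{cameron}. In the \emph{binary model}, $z<x$ are adjacent when $2^z$ occurs in the binary expansion of $x$. In the \emph{random model} $G(\infty,p)$, with $0<p<1$, each pair is adjacent with probability $p$, independently. Write $N(x)$ for the neighborhood of $x$.

A positive probability $Q$ on $\N$ drives a \emph{ball walk} $(X_\ell)$, whose kernel and reversible distribution are
\[
K(x,y)=\frac{Q(y)}{Q(N(x))}\un_{N(x)}(y),\qquad \pi(x)=\frac{Q(x)Q(N(x))}{Z}.
\]
Here $Z$ normalizes $\pi$. \emph{We assume that $Q$ is nonincreasing.} In the random model this only amounts to numbering the vertices by decreasing weight. In the binary model some such assumption is needed (Remark \ref{nonmono}). Statements about the random model hold almost surely, for each fixed $Q$.

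Let $\rho$ be the norm of $K$ on the functions of mean zero in $\ell^2(\pi)$. With $\|\cdot\|$ denoting total variation, put
\[
d_n(\ell)=\max_{i\le n}\|K_i^\ell-\pi\|,\qquad \tau_n(\ve)=\min\{\ell:d_n(\ell)\le\ve\},\qquad T(r)=\sum_{y\ge r}Q(y).
\]
Let $\log^*n=\log_2^*n$ be the number of applications of $\log_2$ that bring $n$ down to at most $1$.

Diaconis and Malliaris \cite{DM} asked how fast this walk mixes. For $Q(j)=2^{-(j+1)}$ they showed that about $k$ steps are needed from a tower of $k$ twos. For the same $Q$, Chatterjee, Diaconis and Miclo \cite[Theorem 1.1]{CDM} proved
\[
\|K_i^\ell-\pi\|\le Ae^{\log^*i}e^{-B\ell}
\]
with unspecified $A,B>0$, and they gave analogous bounds for $G(\infty,1/2)$. These appear to be the best previous results. They determine $\tau_n(\ve)$ up to a constant factor. Our first theorem determines it up to an additive constant, and identifies the exponential rate.

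\begin{thm}\label{main}
Suppose that for some integer $a\ge2$,
\begin{equation}\label{tail}
T(s^a)\le Q(s)/s\quad\text{for all large integers }s.
\end{equation}
Then in both models $0<\rho<1$, and:
\begin{enumerate}
\item there is a constant $A$ such that for all large $n$ and all $\ell\ge0$,
\[
A^{-1}\min(1,\rho^{\ell-\log^*n})\le d_n(\ell)\le A\min(1,\rho^{\ell-\log^*n});
\]
\item $d_n(\ell)\to1$ as $\log^*n-\ell\to\infty$.
\end{enumerate}
Consequently, uniformly in large $n$ and $0<\ve\le1/2$,
\[
\tau_n(\ve)=\log^*n+\frac{\log(1/\ve)}{\log(1/\rho)}+O(1).
\]
\end{thm}

Condition \eqref{tail} holds for $Q(j)=2^{-(j+1)}$, for all geometric laws, and for $Q(j)\propto(j+1)^{-\alpha}$ with any $\alpha>1$. Corollary \ref{each} describes the mixing from each individual starting point in the binary model.

One would like to drop \eqref{tail} and have a cutoff at $\log^*n$ for every $Q$. This is false, and the next two theorems say what holds instead. The order of the mixing time is given by an iteration built from $T$. Define
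\begin{equation}\label{kappa}
m_0=1,\qquad m_{j+1}=\max\{m\in\N:T(m)\ge2^{-m_j}T(2^{m_j})\},\qquad \kappa(n)=\min\{j:m_j\ge n\}.
\end{equation}

\begin{thm}\label{order}
In both models and for every nonincreasing $Q$, we have $\rho<1$. For each $\ve\in(0,1)$ there is a constant $C$ such that for all $n$,
\[
\tfrac12\kappa(n)-C\le\tau_n(\ve)\le40\kappa(n)+C.
\]
\end{thm}

The numbers $\frac12$ and $40$ have not been optimized. Since $m_{j+1}\ge2^{m_j}$, we always have $\kappa(n)\le\log^*n$. For heavy tails $\kappa$ can be much smaller: if $T(r)\asymp1/\log^*r$, then $\log^*m_{j+1}\ge c2^{m_j}$, and so $\kappa(n)=o(\log^*n)$. On the scale $\log^*n$ the best constants can be found, and they distinguish the two models.

\begin{thm}\label{const}
\begin{enumerate}
\item In the random model, for every nonincreasing $Q$ there is $A$ such that
$\|K_i^\ell-\pi\|\le A\rho^{\ell-\log^*i}$ for all $i,\ell$.
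\item In the binary model, for every nonincreasing $Q$ and $\ve>0$ there are $A,B>0$ such that for all $i,\ell$,
\[
\|K_i^\ell-\pi\|\le A\exp\bigl(-B\bigl(\ell-(\tfrac53+\ve)\log^*i\bigr)\bigr).
\]
\item In the binary model there is a nonincreasing $Q$ with $\tau_n(\ve)\sim\frac53\log^*n$ for all $\ve\in(0,1)$. There is another with no cutoff: $\liminf_n\tau_n(\ve)/\tau_n(1-\ve)>1$ for some $\ve>0$.
\end{enumerate}
\end{thm}

The constant $5/3$ arises because flat stretches of $Q$ can make the walk bounce between $x$ and $2^x$ on its way down.

Several ideas come from the earlier papers. The lower bounds force the walk along a rapidly decreasing sequence, as in \cite{DM} and \cite[Lemma 4.2]{CDM}. The upper bounds follow the plan of \cite[Section 5]{CDM}: first a descent, then geometric convergence. The spectral gap is obtained differently. In \cite{CDM} it comes from Cheeger and Hardy inequalities on a spanning tree, and the end of Section 7 there explains that the Hardy approach needs exponential tails. We use drift functions instead. Their connection with weighted supremum norms and compactness is well known; see \cite{MT,KM,HL}.

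Section \ref{back} collects background, and Section \ref{geom} describes neighborhoods in the two models. Section \ref{low} gives the lower bound in Theorem \ref{order}. Section \ref{up} derives a sharp upper bound from a logarithmic drift condition, and Section \ref{cut} uses it to prove Theorem \ref{main}. General weights are treated in Section \ref{ran} for the random model and in Section \ref{bin} for the binary model. Section \ref{ex} contains the examples.

\section{Background on $\log^*$, Markov chains, and monotone weights}\label{back}
Constants may depend on $Q$, on the graph and on fixed parameters such as $\ve$. The letters $A,B,C,c$ may change value between occurrences. Intervals of vertices are intervals of integers.

\subsection{Towers and digits}
Let $t_0=1$ and $t_{k+1}=2^{t_k}$, so that $\log^*x\le k$ if and only if $x\le t_k$. Write $x=\sum_{z\in D(x)}2^z$, and call the elements of $D(x)$ the \emph{digits} of $x$. Let $L(x)$ be the least $m$ with $x<2^m$. The \emph{height} $h(x)$ is the least $k$ with $x<t_k$. Then
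\[
h(x)\le\log^*x+1,\qquad h(2^x)=h(x)+1,\qquad h(z)<h(x)\ \text{ for }z\in D(x).
\]

\subsection{Markov chains}
In both models the graph is connected and contains a triangle, so $K$ is irreducible and aperiodic. Recall that $\|K_x^\ell-\pi\|$ is nonincreasing in $\ell$. The following fact is standard (compare \cite{RR}).

\begin{lmm}\label{ltwo}
If $|K^\ell(x,y)-\pi(y)|\le C_{x,y}\sigma^\ell$ for all $x,y,\ell$, then $\rho\le\sigma$.
\end{lmm}
\begin{proof}
Let $f$ be finitely supported. The spectral measure of $f-\pi(f)$ for the self-adjoint operator $K$ has $2\ell$-th moment $O(\sigma^{2\ell})$, so it is carried by $[-\sigma,\sigma]$. Such functions are dense among those of mean zero.
\end{proof}

We also use this case of the geometric ergodic theorem \cite[Theorem 15.0.1]{MT}.

\begin{thm}\label{harris}
Let $K$ be an irreducible aperiodic kernel on $\N$ with stationary law $\pi$. Suppose that $V:\N\to[1,\infty)$ satisfies $KV\le\gamma V+C$ with $\gamma<1$, and that for every $b$ there is $m$ with $\inf\{K^m(x,0):V(x)\le b\}>0$. Then $\|K_x^\ell-\pi\|\le AV(x)e^{-B\ell}$ for some $A,B>0$ and all $x,\ell$.
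\end{thm}

\subsection{Monotone weights}
A nonincreasing summable function $w\ge0$ on $\N$ is a mixture of initial intervals:
\begin{equation}\label{mix}
w=\sum_{j\ge1}(w(j-1)-w(j))\un_{[0,j)}.
\end{equation}
Apply this to $w(z)=Q(z\vee r)\un_{\{z<L\}}\le Q(z)$, where $1\le r\le L\le\infty$. Only terms with $r\le j\le L$ occur. Hence
\begin{equation}\label{abel}
|S\cap[0,j)|\ge\alpha j\ \text{ for all integers } j\in[r,L]\quad\Longrightarrow\quad Q(S)\ge\alpha\sum_{z<L}Q(z\vee r).
\end{equation}
When $L=\infty$ the right side is at least $\alpha T(r)$. Put $\eta_k=\sum_zQ(z\vee k)$. Since $kQ(2k)\le Q([k,2k))$, we have
\begin{equation}\label{eta}
\eta_{2k}\le2T(k),\qquad\text{and so }\eta_k\downarrow0.
\end{equation}

\section{The geometry of the two models}\label{geom}
We first measure how far out one must look before $N(x)$ has positive density. In the random model, let $R(x)$ be the least integer $r\ge1$ such that $|N(x)\cap[0,j)|\ge pj/2$ for all $j\ge r$. By \eqref{abel},
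\begin{equation}\label{nbr}
Q(N(x))\ge\tfrac p2T(R(x))\qquad\text{(random model)}.
\end{equation}
In the binary model, let $R(x)$ be the least integer $r\ge1$ such that $|D(x)\cap[0,j)|\ge j/4$ whenever $r\le j\le L(x)$.

\begin{lmm}\label{radius}
In both models there is $c_0>0$ such that for all large integers $s$,
\begin{equation}\label{rare}
Q(R>s)\le2^{-c_0s}T(2^{c_0s}).
\end{equation}
Also $R(x)\le C\log(x+2)$, and every $x$ has a neighbor that is at most $C\log(x+2)$. In the binary model, every nonincreasing summable $w\ge0$ satisfies
\begin{equation}\label{wtail}
w(R>s)\le18e^{-s/8}w(\N)\qquad(s\ge1).
\end{equation}
\end{lmm}
\begin{proof}
In the random model, $|N(x)\cap[0,j)|$ stochastically dominates a binomial variable with parameters $j-1$ and $p$. By Hoeffding's inequality there is $c_0>0$ with $\pp(R(x)>s)\le C2^{-3c_0s}$ for all $x$ and $s$. Consider the events
\[
\{R(x)>s\text{ for some }x<2^{c_0s}\},\qquad
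\bigl\{Q(\{x\ge2^{c_0s}:R(x)>s\})>2^{-c_0s}T(2^{c_0s})\bigr\}.
\]
By the union bound and Markov's inequality, each has probability $O(2^{-2c_0s})$. So almost surely both fail for all large $s$. This gives \eqref{rare} and the bound on $R(x)$. Moreover $x$ has a neighbor below $R(x)$.

In the binary model the logarithmic bounds are immediate. For $x$ uniform on $[0,2^m)$, Hoeffding's inequality gives
$\pp(R(x)>s)\le\sum_{j\ge s}e^{-j/8}\le9e^{-s/8}$.
The uniform law on any initial interval is at most twice such a law, so \eqref{mix} yields \eqref{wtail}. Finally, $R(x)>s$ forces $x\ge2^{s-1}$. Taking $w=Q(\cdot\vee2^{s-1})$ and using \eqref{eta}, we get $Q(R>s)\le36e^{-s/8}T(2^{s-2})$. Thus $c_0=1/8$ works.
\end{proof}

The next lemma is a quantitative form of the extension property of the Rado graph.

\begin{lmm}\label{ext}
In both models there is an integer $C_0$ with the following property. For all large $m$, all $S\subseteq[0,m)$ and all $j\ge2^{C_0m}$,
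\[
\#\{y\in[m,j):N(y)\cap[0,m)=S\}\ge2^{-C_0m}j.
\]
\end{lmm}
\begin{proof}
In the binary model the condition fixes $y$ modulo $2^m$. The count is at least $2^{-m}j-2$, and $C_0=2$ works.

In the random model let $\alpha=\min(p,1-p)$ and take $2^{-C_0}\le\alpha^2/4$. The count is binomial. Its mean is at least $\alpha^mj/2$, which is at least both $2\cdot2^{-C_0m}j$ and $\sqrt j/2$. By Chernoff's bound the inequality fails with probability at most $e^{-\sqrt j/16}$. These probabilities are summable over $m$, $S$ and $j\ge2^{C_0m}$, so the Borel--Cantelli lemma applies.
\end{proof}

\section{The lower bound}\label{low}
The walk will be forced through a sequence of sets. The argument is the same in both models.

\begin{proof}[Proof of the lower bound in Theorem \ref{order}]
Put $b_j=m_{2j}+1$. Fix $j_0$ so large that, for $j\ge j_0$, Lemma \ref{ext} applies with $m=b_j$ and $m_{2j+1}\ge(C_0+1)b_j$. The maximality in \eqref{kappa} gives
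\[
T(b_{j+1})<2^{-m_{2j+1}}T(2^{m_{2j+1}})\le2^{-(C_0+1)b_j}T(2^{C_0b_j}).
\]
Let $S_{j_0}=\emptyset$ and $S_{j+1}=\{y\in[b_j,b_{j+1}):N(y)\cap[0,b_j)=S_j\}$. By Lemma \ref{ext} and \eqref{abel},
\[
Q(S_{j+1})+T(b_{j+1})\ge2^{-C_0b_j}T(2^{C_0b_j})\ge2^{b_j}T(b_{j+1}).
\]
In particular $S_{j+1}$ is nonempty. From a point of $S_{j+2}$, the walk misses $S_{j+1}$ with probability at most
\[
\frac{T(b_{j+1})}{Q(S_{j+1})+T(b_{j+1})}\le2^{-b_j}.
\]
Start in $S_k$ and let $j_0<j\le k$. After $k-j$ steps the walk lies in $S_j\subseteq[b_{j-1},\infty)$ with probability at least $1-\sum_{i\ge j-1}2^{-b_i}$. For a large fixed $j$, depending on $\ve$, its distance from $\pi$ therefore exceeds $\ve$. Take $k=\lfloor(\kappa(n)-1)/2\rfloor$, so that $S_k\subseteq[0,n]$. Then $\tau_n(\ve)\ge k-j$.
\end{proof}

\section{The upper bound (assuming a logarithmic drift)}\label{up}
For $W:\N\to[1,\infty)$, let $\ell^\infty_W$ be the Banach space of complex functions with finite norm $\|f\|_W=\sup_x|f(x)|/W(x)$.

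\begin{prop}\label{drift}
Let $b\ge1$ and $\psi(w)=b+b\log w$. Suppose that
\begin{enumerate}
\item[(a)] $KW\le\psi(W)$;
\item[(b)] $\sum_xQ(x)W(x)^2<\infty$;
\item[(c)] $\inf\{Q(N(x)):W(x)\le r\}>0$ for every $r$;
\item[(d)] $W(x)\le b(x+1)$ for every $x$.
\end{enumerate}
Then $0<\rho<1$, and $K$ has a real eigenfunction $\varphi\ne0$ with eigenvalue $\rho$ or $-\rho$, with $\pi(\varphi)=0$ and $|\varphi|\le\psi(W)$. Moreover, for $f\in\ell^\infty_W$,
\begin{align}
|K^\ell f(x)-\pi(f)|&\le A\|f\|_W\,W(x)\rho^\ell&&(\ell\ge0),\label{w1}\\
|K^\ell f(x)-\pi(f)|&\le A\|f\|_W\,\rho^{\ell-\log^*x}&&(\ell\ge\log^*x).\label{w2}
\end{align}
In particular $\|K_x^\ell-\pi\|\le A\rho^{\ell-\log^*x}$ for all $x$ and $\ell$.
\end{prop}
\begin{proof}
By (a), $K$ is bounded on $\ell^\infty_W$. Its distance in operator norm from the finite rank operator $f\mapsto K(f\un_{[0,m]})$ is at most
\[
\sup_x\frac1{W(x)}\sum_{y>m}K(x,y)W(y)\le\sup_{w>r}\frac{\psi(w)}w+C_r\sum_{y>m}Q(y)W(y).
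\]
Here we used (a) where $W(x)>r$, and (c) elsewhere. Letting $m\to\infty$ and then $r\to\infty$ shows that $K$ is compact on $\ell^\infty_W$.

Write $\Pi f=\pi(f)$, so that $(K-\Pi)^\ell=K^\ell-\Pi$ for $\ell\ge1$. Let $\sigma$ be the spectral radius of the compact operator $K-\Pi$ on $\ell^\infty_W$. Lemma \ref{ltwo} and the spectral radius formula give $\rho\le\sigma$. Also $\rho>0$, because $K(0,0)\ne\pi(0)$. So $\sigma$ is the modulus of an eigenvalue.

By (b), $\ell^\infty_W\subseteq\ell^2(\pi)$, where $K-\Pi$ is self-adjoint with norm $\rho$. Hence $\sigma=\rho$, and all nonzero eigenvalues on $\ell^\infty_W$ are real and have no nontrivial Jordan blocks. The Riesz decomposition then shows that $K^\ell-\Pi$ has norm $O(\rho^\ell)$ on $\ell^\infty_W$. This is \eqref{w1}.

Let $\varphi$ be a real eigenfunction of $K-\Pi$ with eigenvalue $\pm\rho$ and $\|\varphi\|_W=\rho$. Then $\pi(\varphi)=0$ and $|\varphi|=|K\varphi|/\rho\le\psi(W)$. If $\rho=1$, then
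$\sum_{x,y}\pi(x)K(x,y)(\varphi(x)\mp\varphi(y))^2=0$.
On a connected graph with a triangle this forces $\varphi=0$. Thus $\rho<1$.

For \eqref{w2}, choose $C\ge2b+b\log C$ with $C\ge2b$. Then $\psi(Ct_{k+1})\le Ct_k$ for all $k$. If $m=\log^*x$, then $W(x)\le Ct_m$ by (d). Since $\psi$ is increasing and concave, Jensen's inequality gives
\[
K^mW(x)\le\psi^{\circ m}(W(x))\le C.
\]
Now apply \eqref{w1} with $\ell-m$ in place of $\ell$, and integrate against $K_x^m$. The total variation bound follows, since it is trivial for $\ell<\log^*x$.
\end{proof}

\section{Cutoff and the exact rate}\label{cut}
\begin{proof}[Proof of Theorem \ref{main}]
Take $W(x)=1+\log(1+x)$. Suppose that $m$ is large and $x$ has a neighbor in $[0,m]$. By \eqref{tail},
\begin{equation}\label{step}
\pp_x(X_1\ge s^a)\le T(s^a)/Q(m)\le1/s\qquad(s\ge m).
\end{equation}
Splitting the range at the points $(2^im)^a$, $i\ge0$, we obtain
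\begin{equation}\label{step2}
\ee_x[W(X_1);X_1\ge m^a]\le\sum_{i\ge0}\frac{W((2^{i+1}m)^a)}{2^im}\le C\frac{\log m}m.
\end{equation}
By Lemma \ref{radius} we may take $m=\lceil CW(x)\rceil$. Then $KW(x)\le W(m^a)+C$, which is condition (a) of Proposition \ref{drift}. Condition (b) follows from $T(s^a)\le1/s$, and (c) and (d) are clear. This proves $0<\rho<1$ and the upper bound in (1).

For the lower bounds, let $\varphi$ be the eigenfunction from Proposition \ref{drift}, with eigenvalue $\lambda=\pm\rho$. Pick $x_0$ with $\varphi(x_0)\ne0$, and a large integer $n_0>x_0$. Using Lemma \ref{ext}, choose successively $x_{j+1}=n_{j+1}$ such that
\[
n_j^a\le x_{j+1}<2^{C_0n_j^a},\qquad N(x_{j+1})\cap[0,n_j^a)=\{x_j\}.
\]
For $n_0$ large, the numbers $y_j=n_j^{2a+2}$ satisfy $y_{j+1}\le2^{y_j}$. So there is $k_0$ with $\log^*x_k\le k+k_0$ for all $k$. Given a large $n$, put $k=\log^*n-k_0-1$. Then $x_k<n$.

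By \eqref{step}, the walk goes from $x_{j+1}$ to $x_j$ with probability at least $1-1/n_j$. Hence for $1\le j\le k$,
\[
d_n(k-j)\ge1-\sum_{i\ge j}1/n_i-\pi(x_j).
\]
The right side tends to $1$ as $j\to\infty$. This proves (2).

Next we show that $\varphi$ grows as fast as possible along this sequence. Since $|\varphi|\le bW$, \eqref{step2} gives
\[
|\lambda\varphi(x_{j+1})-\varphi(x_j)|\le\ee_{x_{j+1}}|\varphi(X_1)-\varphi(x_j)|\le C\frac{\log n_j}{n_j},
\]
with $C$ independent of $n_0$. Multiply by $|\lambda|^j\le1$ and sum over $j<k$. As $n_{j+1}\ge n_j^2$, we get
$|\lambda^k\varphi(x_k)|\ge|\varphi(x_0)|/2$, provided that $n_0$ was chosen large enough.

Let $\ell\ge\log^*n$, and split $\varphi$ into $\varphi\un_{\{W\le r\}}$ and $\varphi\un_{\{W>r\}}$. The first part is bounded by $\psi(r)$. To the second we apply \eqref{w2}. This gives
\[
\tfrac12|\varphi(x_0)|\rho^{\ell-k}\le|K^\ell\varphi(x_k)-\pi(\varphi)|
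\le2\psi(r)\,d_n(\ell)+A\rho^{\ell-k-k_0}\sup_{w>r}\frac{\psi(w)}w.
\]
Fix $r$, independent of $n$ and $\ell$, so that the last term is at most half of the left side. Then $d_n(\ell)\ge c\rho^{\ell-\log^*n}$. For $\ell<\log^*n$ the lower bound in (1) follows by monotonicity in $\ell$. The formula for $\tau_n(\ve)$ follows from (1) and (2).
\end{proof}

In the binary model, the mixing time from a given point can be read off from its iterated digits.

\begin{cor}\label{each}
Assume \eqref{tail} in the binary model. Starting from $i$, repeatedly replace the current number $x$ by a digit $z\in D(x)$, chosen with probability proportional to $Q(z)$. Let $\zeta_i$ be the number of steps needed to reach $0$. For every $\ve>0$ there is $C$ such that for all $i$ and $\ell$,
\[
\pp(\zeta_i>\ell+C)-\ve\le\|K_i^\ell-\pi\|\le\pp(\zeta_i>\ell-C)+\ve.
\]
\end{cor}
\begin{proof}
From a large $x$ the walk moves upward with probability at most $T(2^x)/Q(x)\le1/x$. Every digit of $x$ is at most $x/2$. So for large $m$, the walk and the digit process can be coupled to agree until they enter $[0,m]$, outside an event of probability $2/m$. The digit process enters $[0,m]$ at a time in $[\zeta_i-m,\zeta_i]$. Choose $m$ with $2/m+\pi((m,\infty))\le\ve/2$, and then $C\ge m$ with $d_m(C)\le\ve/2$.
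\end{proof}

\section{Spectral gap for the random model}\label{ran}
In this section $Q$ is any nonincreasing probability.

\begin{proof}[Proof of Theorem \ref{const}(1) and of Theorem \ref{order} for the random model]
By \eqref{nbr} and \eqref{rare}, for all large $s$ and all $x$,
\begin{equation}\label{rstep}
\pp_x(R(X_1)>s)\le\frac2p\,2^{-c_0s}\,\frac{T(2^{c_0s})}{T(R(x))}.
\end{equation}
The last ratio is at most $1$ once $2^{c_0s}\ge R(x)$. Summing over $s$ gives $KR\le b+b\log R$ for some $b$. So $W=R$ satisfies condition (a) of Proposition \ref{drift}. Conditions (b) and (d) follow from Lemma \ref{radius}, and (c) from \eqref{nbr}. This proves $\rho<1$ and Theorem \ref{const}(1).

Put $s_j=\lceil2m_j/c_0\rceil$, and let $j$ be large. If $R(x)\le m_{j+1}$, then $T(R(x))\ge2^{-m_j}T(2^{m_j})$, and \eqref{rstep} gives
\[
\pp_x(R(X_1)>s_j)\le\tfrac2p2^{-m_j}.
\]
If $R(x)\le s_j$, then $R(x)\le2^{c_0m_j}$, and \eqref{rstep} gives
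\[
\pp_x(R(X_1)>m_j)\le\tfrac2p2^{-c_0m_j}.
\]
So two steps lead from $\{R\le m_{j+1}\}$ to $\{R\le m_j\}$, with failure probabilities that are summable in $j$.

Fix a large $j_0$, depending on $\ve$. Every $x\le n$ has $R(x)\le m_k$, where $k=\kappa(n)\vee j_0$. After $2(k-j_0)$ steps the walk is in $\{R\le m_{j_0}\}$ with probability at least $1-\ve/2$. By \eqref{w1}, a bounded number of steps from that set brings it within $\ve/2$ of $\pi$. Hence $\tau_n(\ve)\le2\kappa(n)+C$.
\end{proof}

\section{Spectral gap for the binary model}\label{bin}
Again $Q$ is any nonincreasing probability. We construct a drift function $V$ adapted to $Q$, and then bound its growth in two ways.

\subsection{Three kinds of steps}
The neighborhood of $x$ is the disjoint union
\[
N(x)=D(x)\cup\{2^x\}\cup F(x),\qquad F(x)=\{y>2^x:x\in D(y)\}.
\]
For $x\ge1$, call a step to $2^x$ a \emph{bounce} and a step into $F(x)$ an \emph{escape}. Put
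\[
u(x)=K(x,2^x),\qquad v(x)=\frac{u(x)}{1-u(x)}.
\]
Since $x$ has a digit, $v(x)\le Q(2^x)/Q(x)\le1$ and $u(x)\le1/2$. The interval $[2^x,\infty)$ consists of blocks of length $2^x$ that lie alternately inside and outside $N(x)$, starting inside. Thus
\begin{equation}\label{half}
Q(N(x))\ge T(2^x)/2.
\end{equation}

The following lemma shows that vertices where bounces are likely must be far apart.

\begin{lmm}\label{apart}
If $1\le z<x$ and $\min D(x)\le2^z$, then $u(z)u(x)\le2^{-z}$.
\end{lmm}
\begin{proof}
Since $[2^z,2^{z+1})\subseteq N(z)$ and $2^{z+1}\le2^x$, we have $u(z)\le Q(2^z)/(2^zQ(2^x))$. The hypothesis on $D(x)$ gives $u(x)\le Q(2^x)/Q(2^z)$.
\end{proof}

Let $\xi$ be the first time at which the walk is at $0$ or has just escaped.

\begin{lmm}\label{esc}
There is $c>0$ with $K^{\ell+3}(x,0)\ge c\,\pp_x(\xi\le\ell)$ for all $x$ and $\ell$.
\end{lmm}
\begin{proof}
For $y\ge1$, the elements of $F(y)$ in increasing order are alternately odd and even, starting with an odd one. So an escape lands on an odd number with conditional probability at least $1/2$. From there the walk goes to $0$ with probability at least $Q(0)$. Finally $\inf_{m\ge2}K^m(0,0)>0$, because $\{0,1,3\}$ is a triangle and $K^m(0,0)\to\pi(0)$.
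\end{proof}

\subsection{The drift function}
Define a \emph{descent chain} as follows. From $x\ge1$ it moves to $z\in D(x)$ with probability
\[
P(x,z)=\frac{K(x,z)}{1-u(x)},
\]
and it is killed with the remaining probability $K(x,F(x))/(1-u(x))$. It stops at $0$. Let $\cY$ be the set of nonzero vertices that it visits. Heights decrease strictly, so $|\cY|\le h(x)$ when it starts at $x$.

Fix $\beta\in(0,1/10]$ and $\theta=e^\beta$, and put
\[
g(x)=\frac{\theta}{1-(\theta^2-1)v(x)},\qquad V(x)=\ee_x\prod_{y\in\cY}g(y).
\]
The factor $g(x)$ is the generating function of the time spent on round trips $x\to2^x\to x$, followed by one more step. Since $\theta^2-1<1/4$, we have
\begin{equation}\label{gb}
\theta\le g(x)\le2,\qquad g(x)-\theta=g(x)(\theta^2-1)v(x)\le u(x).
\end{equation}
Also $V\ge1$, $V(0)=1$, and for $x\ge1$,
\begin{equation}\label{rec}
V(x)=g(x)\Bigl[1+\sum_{z\in D(x)}P(x,z)(V(z)-1)\Bigr].
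\end{equation}
Consequently $V\le2\Delta$, where
\[
\Delta(0)=1,\qquad\Delta(x)=\frac1{Q(D(x))}\sum_{z\in D(x)}Q(z)V(z)\quad(x\ge1).
\]
Put $V^*(r)=\max_{z<r}V(z)$. Then $V^*(2^r)\le2V^*(r)$. Since digits of $x$ are at most $x/2$, induction gives $V(x)\le2x$ for $x\ge1$, so $V^*(r)\le2r$.

Let $\omega(t)$ be the supremum of $\sum_yw(y)\min(1,t/Q(R(y)))$ over nonincreasing probabilities $w$. By \eqref{wtail}, $\omega(t)\le18e^{-s/8}+t/Q(s)$ for every $s\ge1$. Hence $\omega(t)\to0$ as $t\to0$.

\begin{lmm}\label{avg}
There is $M<\infty$ such that every nonincreasing summable $w\ge0$ satisfies
\[
\sum_yw(y)V(y)\le Mw(\N),\qquad\sum_yw(y)\Delta(y)\le Mw(\N).
\]
Moreover, $V(y)\le2V^*(R(y))+8M$ for all $y$.
\end{lmm}
\begin{proof}
Let $M_n=\max_{1\le j\le n}j^{-1}\sum_{y<j}V(y)$. We claim that for $y\ge1$ and $k\ge R(y)$,
\begin{equation}\label{del}
\Delta(y)\le V^*(k)+4M_{L(y)}\min\bigl(1,\eta_k/Q(R(y))\bigr).
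\end{equation}
The digits below $k$ contribute at most $V^*(k)$ to $\Delta(y)$. If there are other digits, then $L=L(y)>k$. Put $e_k=\sum_{z<L}Q(z\vee k)$. By \eqref{mix}, the other digits contribute at most
\[
\frac1{Q(D(y))}\sum_{z<L}Q(z\vee k)V(z)\le\frac{M_Le_k}{Q(D(y))}.
\]
By \eqref{abel}, $Q(D(y))\ge e_{R(y)}/4$. Since $e_{R(y)}\ge\max(e_k,Q(R(y)))$ and $e_k\le\eta_k$, the claim follows.

Fix $k$ with $\omega(\eta_k)\le1/16$. Apply \eqref{del} with $k\vee R(y)$ in place of $k$, and average over $y<n$, where $n\ge2$. The average of $V^*(k\vee R(y))\le2k+2R(y)$ is bounded by a constant $C_1\ge1$, by \eqref{wtail}. As $L(y)\le n-1$, we get
\[
\frac1n\sum_{y<n}\Delta(y)\le C_1+\frac{M_{n-1}}4,\qquad\frac1n\sum_{y<n}V(y)\le2C_1+\frac{M_{n-1}}2.
\]
By induction, all these averages are at most $M=4C_1$. The first assertion follows from \eqref{mix}, and the second from \eqref{del} with $k=R(y)$.
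\end{proof}

\begin{prop}\label{bindrift}
For every $\gamma\in(\theta^{-1},1)$ there is $C$ with $KV\le\gamma V+C$. There are $A,B>0$ such that for all $x$ and all $\ell,m\ge0$,
\begin{equation}\label{burn}
\|K_x^\ell-\pi\|\le A(1+\gamma^mV(x))e^{-B(\ell-m)}.
\end{equation}
In particular $\rho<1$.
\end{prop}
\begin{proof}
Let $x\ge1$. We treat the three kinds of steps in turn. By \eqref{rec},
\[
\sum_{z\in D(x)}K(x,z)V(z)\le\frac{1-u(x)}{g(x)}V(x)=(\theta^{-1}-\theta u(x))V(x).
\]
The only digit of $2^x$ is $x$. So \eqref{rec}, \eqref{gb} and Lemma \ref{apart} give
\[
u(x)V(2^x)\le u(x)(\theta+u(2^x))V(x)\le(\theta u(x)+2^{-x})V(x).
\]
For escapes to $y\ge2^{x+1}$, Lemma \ref{avg}, \eqref{eta} and \eqref{half} give
\[
\sum_{y\ge2^{x+1}}K(x,y)V(y)\le\frac{M\eta_{2^{x+1}}}{Q(N(x))}\le4M.
\]
The remaining escapes go to $y=2^x+j$ with $1\le j<2^x$. Here $D(y)=D(j)\cup\{x\}$, and $j$ has a digit below $R(j)$. Therefore
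\[
V(y)\le2\Delta(j)+2V(x)\min\bigl(1,Q(x)/Q(R(j))\bigr).
\]
The function $j\mapsto K(x,2^x+j)\un_{\{j<2^x\}}$ is nonincreasing and has mass at most $1$. So these escapes contribute at most $2M+2\omega(Q(x))V(x)$. Altogether,
\[
KV(x)\le\bigl(\theta^{-1}+2^{-x}+2\omega(Q(x))\bigr)V(x)+6M.
\]
The coefficient of $V(x)$ tends to $\theta^{-1}$ as $x\to\infty$, and $KV(0)\le M/Q(N(0))$. This proves the drift inequality.

Suppose that $V(x)\le b$. Then $\ee_x\theta^{|\cY|}\le b$, so $\pp_x(|\cY|\le m)\ge1/2$ for some $m$ depending only on $b$ and $\theta$. Each transition of the descent chain is at most twice as likely as the corresponding step of the walk, where killing corresponds to an escape. Hence $\pp_x(\xi\le m)\ge2^{-m-1}$. By Lemma \ref{esc}, the hypotheses of Theorem \ref{harris} hold.

Combining that theorem with $K^mV\le\gamma^mV+C/(1-\gamma)$ gives \eqref{burn} for $\ell\ge m$. For $\ell<m$ it is trivial. Lemma \ref{ltwo} gives $\rho<1$.
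\end{proof}

\subsection{The order of the mixing time}
\begin{proof}[Proof of Theorem \ref{order} for the binary model]
Only the upper bound remains. Take $\beta=1/10$. Let $j$ be large, and put
\[
s_j=\lceil2m_j/c_0\rceil,\qquad V_j=\max\{V(x):2^x\le m_{j+1}\}.
\]
If $x\ge1$ and $2^x\le m_{j+1}$, then $Q(N(x))\ge2^{-m_j-1}T(2^{m_j})$ by \eqref{half} and \eqref{kappa}. So \eqref{rare} gives
\[
\sum_{z\in D(x):\,R(z)>s_j}P(x,z)\le4\cdot2^{-m_j}\le\tfrac14.
\]
The other digits $z$ satisfy $V(z)\le2V^*(s_j)+8M$, by Lemma \ref{avg}. Inserting this in \eqref{rec} yields
\[
V_j\le2\bigl(2V^*(s_j)+8M+V_j/4\bigr).
\]
Since $s_j\le2^{m_j}$, we have $V^*(s_j)\le2V^*(m_j)$. Thus $V_j\le16V^*(m_j)+32M$.

Every digit $x$ of a number $y\le m_{j+1}$ has $2^x\le m_{j+1}$. Therefore
\[
V^*(m_{j+1}+1)\le2V_j\le32V^*(m_j+1)+64M.
\]
It follows that $V(x)\le C\,32^{\kappa(n)}$ for $x\le n$. Apply \eqref{burn} with $\gamma=e^{-1/11}$ and $m=40\kappa(n)$, noting that $11\log32<40$.
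\end{proof}

\subsection{The constant $5/3$}
Fix $\delta\in(0,1)$ and an integer $x_\delta\ge1$ with $2^{-x_\delta}\le\delta^2$. Call $x$ \emph{sticky} if $x\ge x_\delta$ and $u(x)>\delta$. For an interval $I$ of heights, let $S_I$ be the sum of $v(y)$ over the sticky $y\in\cY$ with $h(y)\in I$.

\begin{lmm}\label{third}
From every starting point, $\ee S_I\le(|I|+2)/3$.
\end{lmm}
\begin{proof}
If $z<x$ are both sticky, Lemma \ref{apart} shows that
\begin{equation}\label{sep}
\min D(x)>2^z,\qquad\text{and hence }h(x)\ge h(z)+2.
\end{equation}
So each height has at most one sticky vertex. The numbers $a_k=\ee S_{\{k\}}$ satisfy $a_k\le1$ and $a_ka_{k+1}=0$. We claim that
\begin{equation}\label{two}
2a_k+a_{k+2}\le2.
\end{equation}
This is clear unless there are sticky vertices $z$ and $x$ of heights $k$ and $k+2$. In that case, by \eqref{sep}, the descent chain can pass from $x$ to $z$ only through a single vertex $y$, with
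\[
h(y)=k+1,\qquad y>2^z,\qquad z\in D(y).
\]
Such a $y$ has a second digit $z'$, and $z'<t_k\le2^z$. Hence $Q(z')\ge Q(2^z)$, and
\[
P(y,z)v(z)\le\frac{Q(z)}{Q(z)+Q(2^z)}\cdot\frac{Q(2^z)}{Q(z)}\le\frac12.
\]
If $q$ is the probability of visiting $x$, it follows that $a_k\le q/2+(1-q)$, while $a_{k+2}\le q$. This proves \eqref{two}.

Split $\{k\in I:a_k>0\}$ into maximal progressions $k,k+2,\ldots,k+2(i-1)$. Adding the $i-1$ inequalities \eqref{two} along such a progression gives
\[
3\sum_{l<i}a_{k+2l}\le2(i-1)+a_k+2a_{k+2(i-1)}\le2i+1.
\]
The next progression starts at $k+2i+1$ or later. So the intervals $[k,k+2i]$, each with $2i+1$ elements, are disjoint. They lie in an interval with $|I|+2$ elements, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}(2)]
Let $|I|=m$ and $2\beta m\le1$. Since $0\le S_I\le m$, Lemma \ref{third} and the bound $e^t\le1+t+t^2$ on $[0,1]$ give
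\[
\ee e^{2\beta S_I}\le\exp\bigl(2\beta(m+2)/3+4\beta^2m^2\bigr)
\]
from every starting point. Cover the heights $1,\ldots,h(x)$ by $\lceil h(x)/m\rceil$ disjoint intervals of length $m$. By the strong Markov property, these bounds multiply.

We have $\log g(y)\le\beta+2\beta v(y)+C_2\beta^2$ for an absolute constant $C_2$. Every $y\ge x_\delta$ that is not sticky has $v(y)\le2\delta$, and the vertices below $x_\delta$ contribute a bounded factor to $V$. Therefore
\[
\log V(x)\le C+\beta h(x)\Bigl(1+\frac23+4\delta+\frac4{3m}+4\beta m+C_2\beta\Bigr).
\]
Choose $\delta$, $m$ and $\beta$, in that order, so that the last bracket is at most $5/3+\ve/2$. Then choose $\gamma>e^{-\beta}$ with
$\gamma^{5/3+\ve}=e^{-\beta(5/3+\ve/2)}$.
The quantity $\gamma^{(5/3+\ve)h(x)}V(x)$ is now bounded. Since $h(x)\le\log^*x+1$, the result follows from \eqref{burn}.
\end{proof}

\section{Examples}\label{ex}
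All examples are in the binary model. We leave the weights unnormalized, which does not affect $K$.

\begin{proof}[Proof of Theorem \ref{const}(3)]
\emph{The constant $5/3$ is attained.} Let $q_{-1}=1$ and $q_j=q_{j-1}/t_{3j+3}^2$. Set
\[
Q(0)=Q(1)=1,\qquad Q=q_j\ \text{ on the block }(t_{3j},t_{3j+3}]\quad(j\ge0).
\]
This $Q$ is nonincreasing, and $T(t_{3j}+1)\le2q_{j-1}/t_{3j+3}$. For $i\ge1$, the neighbors of $t_i$ are $t_{i-1}$, $t_{i+1}$ and certain numbers beyond $t_{i+1}$. So, with an error probability of at most $2/t_{3j+3}$ per step, the walk moves as follows:
\[
t_{3j+3}\to t_{3j+2},\qquad t_{3j+2}\to t_{3j+3}\text{ or }t_{3j+1}\text{ with equal chances},\qquad t_{3j+1}\to t_{3j}.
\]
The ideal chain with exactly these moves crosses a block in $3+2G$ steps, where $G$ is geometric with mean $1$. The crossing times are independent and have mean $5$. The walk can be coupled to agree with the ideal chain until it reaches $t_{3j_0}$, outside an event of probability at most $\sum_{j\ge j_0}10/t_{3j+3}$.

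Start at $t_{3k}<n$, where $k=\lfloor(\log^*n-1)/3\rfloor$, and take $j_0=\lceil\sqrt k\rceil$. By the law of large numbers, with probability tending to $1$ the walk stays in $[t_{3j_0},\infty)$ for $(5-o(1))k$ steps. The $\pi$-measure of this set tends to $0$. Hence $\tau_n(\ve)\ge(\frac53-o(1))\log^*n$. Part (2) supplies the matching upper bound.

\emph{Cutoff can fail.} Change the preceding weights at the points $t_{3j+3}+1$, $j\ge0$, by setting
\[
Q(t_{3j+3}+1)=q_j/(j+1).
\]
The weights remain nonincreasing. The only tower $t_i$ adjacent to $t_{3j+3}+1$ is $t_{3j+2}$. So the ideal chain acquires one new move, an escape from $t_{3j+2}$, and the coupling bound is unchanged.

The ideal chain now crosses block $j$ without escaping with probability $(j+1)/(j+2)$. Given this, the number of bounces there is geometric with ratio $(j+1)/(2j+3)$, which tends to $1/2$. Take $j_0=\lceil k/20\rceil$. The chain reaches $t_{3j_0}$ without escaping with probability $(j_0+1)/(k+1)\ge1/20$. On that event it takes $(19/4+o(1))k$ steps, in probability. Therefore
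\begin{equation}\label{late}
\liminf_{n\to\infty}d_n\bigl(\lfloor\tfrac32\log^*n\rfloor\bigr)\ge\tfrac1{20}.
\end{equation}

For a bound in the other direction, note that $Q(2^y+1)\ge Q(2^y)/h(y)$ for every $y\ge1$. Start at any $i\le n$, and put $H=h(n)$ and $\ell=\lceil5H/4\rceil$. Before time $\xi$, each step either lowers the height or is a bounce, which raises it by one. So on $\{\xi>\ell\}$ the first $\ell$ steps include at least $H/8$ bounces, all from heights at most $3H$. At such a height, an upward step is a bounce with conditional probability at most $3H/(3H+1)$. Hence
\[
\pp_i(\xi>\ell)\le\Bigl(1+\frac1{3H}\Bigr)^{-H/8}\longrightarrow e^{-1/24}<1.
\]
By Lemma \ref{esc}, for large $n$ we have $K^{\ell+3}(i,0)\ge c>0$ uniformly in $i\le n$. So $d_n(\ell+3)\le1-\min(c,\pi(0))$. Together with \eqref{late}, this shows that $\liminf_n\tau_n(\ve)/\tau_n(1-\ve)\ge6/5$ for small $\ve$.
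\end{proof}

\begin{remark}\label{nonmono}
Without monotonicity the binary model need not have a spectral gap. Take $Q(t_k)=(k+1)^{-2}$, and $Q(y)=2^{-y}$ for all other $y$. Give each edge $\{x,y\}$ the weight $Q(x)Q(y)$, and let $S=\{t_j:j\ge k\}$. The edges inside $S$ have total weight of order $k^{-3}$. The edges leaving $S$ have total weight $O(k^{-4})$. Since $\pi(S)\to0$, the Dirichlet form of $\un_S$ divided by its variance is $O(1/k)$. Thus $\rho=1$.
\end{remark}

\end{document}
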